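\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[Scattering and step functions]{Scattering systems and groups of step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological dynamical system is scattering if its product with every minimal system is transitive. It is strongly scattering if its product with every transitive system having an invariant measure of full support is transitive. We construct a scattering system which is not strongly scattering, answering a question of Huang and Ye. The example comes from a monothetic Polish group which has a fixed point in every compact flow, but acts freely almost everywhere on a compact flow with an invariant probability measure.

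The group is a completion of the dyadic step functions in a norm modeled on Hausdorff content, and the measure comes from a variant of Griesmer's iterated majority sets. We also determine when such completions have invariant measures away from their fixed points. They do for the gauge $\sqrt{t\log\log(1/t)}$ and all larger gauges, and they do not for any gauge of smaller order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scattering and strong scattering}
By a \emph{system} $(X,T)$ we mean a homeomorphism $T$ of a nonempty compact metric space $X$. For $U,V\subseteq X$, let
\[
N(U,V):=\{n\in\mathbb Z: U\cap T^{-n}V\neq\varnothing\}.
\]
The system is \emph{transitive} if $N(U,V)$ contains a positive integer whenever $U$ and $V$ are nonempty and open. An \emph{$E$-system} is a transitive system with an invariant probability measure of full support. A system is \emph{scattering} if its product with every minimal system is transitive, and \emph{strongly scattering} if its product with every $E$-system is transitive.\footnote{Allowing continuous surjections as the second factor does not change either class, as one sees by passing to natural extensions.}

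Scattering was introduced by Blanchard, Host, and Maass \cite{BHM} in terms of the complexity of open covers, and they proved it equivalent to the property above. Strong scattering was introduced by Huang and Ye \cite{HY02}. Minimal systems are $E$-systems, so strongly scattering systems are scattering. The converse is a problem going back to \cite{HY02,HY04}, and to our knowledge it has remained open.

\begin{question}\label{q:Main}
Is every scattering system strongly scattering?
\end{question}

\begin{theorem}\label{thm:Main}
There is a scattering system which is not strongly scattering.
\end{theorem}

\subsection{Motivating background}
Question \ref{q:Main} is related to the difference between topological and measurable recurrence. K\v{r}\'{\i}\v{z} \cite{Kriz} found a set of integers which meets $P-P$ for every syndetic set $P$, but misses $A-A$ for some $A$ of positive density. Liu, Wu, Yang, and Zhang \cite{LWYZ} recently extended this to all infinite abelian groups. Griesmer \cite{Gr16} found such a set in $\bigoplus_{n=1}^\infty\mathbb F_2$ all of whose translates have the first property, and later \cite{Gr21} a set of integers with the second property which is dense in the Bohr topology.

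Each of these results concerns one set and its translates. Theorem \ref{thm:Main} requires the first property for the whole family of sets $N(U,V)$ of a transitive system. We obtain such a family from a group topology on $\mathbb Z$, by adapting the construction in \cite{Gr16}.

\subsection{Flows of Polish groups}
Let $G$ be an abelian Polish group. A \emph{flow} is a nonempty compact metrizable space with a jointly continuous action of $G$. The group is \emph{extremely amenable} if every flow has a fixed point. Following Pestov \cite{PestovWhirly}, it is \emph{whirly amenable} if every invariant probability measure on a flow is supported on the fixed points. It is \emph{monothetic} if it has a dense cyclic subgroup.

Concentration of measure is the usual way to prove extreme amenability. Glasner \cite{Glasner} used it to find an extremely amenable monothetic group, and Glasner, Tsirelson, and Weiss \cite{GTW} showed that concentration also yields whirly amenability. The next theorem separates the two properties among monothetic groups.

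\begin{theorem}\label{thm:Free}
There is a nontrivial, monothetic, extremely amenable Polish group having a flow with an invariant probability measure for which almost every point has trivial stabilizer.
\end{theorem}

Our groups depend on two parameters. The first is a nontrivial closed subgroup $K$ of $\mathbb T:=\mathbb R/\mathbb Z$. The second is a \emph{gauge}, meaning a sequence $w=(w_j)_{j\geq0}$ of positive numbers with $w_j\to0$ and $\inf_j2^jw_j>0$. The group $G(K,w)$, defined in \S\ref{sec:Group}, is a completion of the $K$-valued step functions on $[0,1)$. In its norm, altering a function on a dyadic interval of length $2^{-j}$ costs at most $w_j$. It is always extremely amenable, and it is monothetic when $K=\mathbb T$.

\begin{theorem}\label{thm:Threshold}
Let $K$ be a nontrivial closed subgroup of $\mathbb T$ and let $w$ be a gauge.
\begin{enumerate}
\item[(i)] If $\liminf_{j\to\infty} 2^jw_j^2/\log j>0$, then $G(K,w)$ is not whirly amenable.
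\item[(ii)] If $\lim_{j\to\infty} 2^jw_j^2/\log j=0$, then $G(K,w)$ is whirly amenable.
\end{enumerate}
\end{theorem}

If we write $w_j=h(2^{-j})$, the transition occurs at $h(t)=\sqrt{t\log\log(1/t)}$, the function in the law of the iterated logarithm. To each gauge we attach a scattering system $(Y_w,T)$, which is strongly scattering exactly when $G(\mathbb T,w)$ is whirly amenable (Lemma \ref{lem:Dictionary}). Thus Theorem \ref{thm:Threshold} also locates the transition to strong scattering in this family.

For finite $K$, the group $G(K,w)$ is the group $L_0(\varphi,K)$ of functions under convergence in the dyadic Hausdorff content $\varphi$ with gauge $w$. Taking $w_j=2^{-\gamma j}$ gives the following.

\begin{corollary}\label{cor:Content}
Let $m\geq2$, let $0<\gamma\leq1$, and let $\varphi_\gamma$ be $\gamma$-dimensional dyadic Hausdorff content on the finite unions of dyadic intervals. Then $L_0(\varphi_\gamma,\mathbb Z/m\mathbb Z)$ is whirly amenable if and only if $\gamma\geq\frac12$.
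\end{corollary}

\subsection{Earlier work on these groups}
Farah and Solecki \cite{FS} proved extreme amenability for a large class of $L_0$ groups by a topological argument which avoids concentration. Their theorem, stated below as Theorem \ref{thm:FS}, is the only deep result we quote. They also found an extremely amenable $L_0$ group in which concentration fails. Schneider and Solecki \cite{SS} proved concentration for all diffuse submeasures outside a class they call elliptic, and showed that it can fail inside that class.

In view of these examples and \cite{Gr16}, we do not claim as new the failure of whirly amenability for $K$ of order $2$ and some sufficiently large gauge. Likewise, part (ii) of Theorem \ref{thm:Threshold} is standard when $2^jw_j^2\to0$. Our contributions are the monothetic example, its application to Question \ref{q:Main}, and the matching bounds in Theorem \ref{thm:Threshold}. The idea of obtaining scattering systems from extremely amenable monothetic groups is due to Akin and Glasner \cite{AG}.

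\subsection{Outline of the article}
We describe the method in \S\ref{sec:Outline} and define the groups in \S\ref{sec:Group}. Section \ref{sec:Large} contains the proofs of Theorems \ref{thm:Main} and \ref{thm:Free} and of Theorem \ref{thm:Threshold}(i). Theorem \ref{thm:Threshold}(ii) is proved in \S\ref{sec:Small}, which ends with two questions.

\section{Outline of the proofs}\label{sec:Outline}

\subsection{Broad approach}
Suppose $\alpha$ generates a dense subgroup of $G$. Extreme amenability implies that $(P-P)\alpha$ is dense in $G$ for every syndetic $P\subseteq\mathbb Z$, and this makes every transitive flow of $G$ a scattering system. We choose a flow $Y$ with an open set which returns to itself only at times $n$ for which $n\alpha$ is near $0$. In any other flow $X$, such times move points very little, so $Y\times X$ is not transitive unless $X$ is a point. It remains to find a nontrivial flow $X$ which is an $E$-system.

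We build $X$ from functions $\Phi_\ell:G\to\mathbb C$ with a common Lipschitz constant, whose variances on an increasing sequence of compact subgroups $G_\ell$ stay away from $0$. Averaging the translates of $\Phi_\ell$ over $G_\ell$ and letting $\ell\to\infty$ gives the invariant measure.

\subsection{Finite pieces}
The majority of $n$ bits is reversed when all the bits are flipped, while for most inputs it is unaffected by changing any $o(\sqrt n)$ of them. This is the principle behind \cite{Kriz} and Ruzsa's niveau sets \cite{Ruzsa}. Griesmer \cite{Gr16} views elements of $\bigoplus_{n=1}^\infty\mathbb F_2$ as step functions on $[0,1)$ and takes majorities of majorities along a sparse sequence of scales. The outcome is reversed by adding the constant function $\mathbf 1$, and it is stable under Hamming balls at all of those scales at once.

We keep the step functions and the recursion, with two changes. The values lie on the circle, which makes the group monothetic. We also use every dyadic scale, and replace majority by a \emph{clipped sum}: each interval adds the outputs of its two halves and projects the result onto a disk. Three facts make this work.
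\begin{enumerate}
\item[(i)] No alteration inside an interval can move its output by more than the diameter of its disk.
\item[(ii)] Projection onto a disk commutes with rotations and does not increase distances, so errors do not grow on the way up.
\item[(iii)] Clipping at $a$ standard deviations removes only a fraction $O(e^{-ca^2})$ of the variance.
\end{enumerate}
The losses in (iii) are summable when scale $j$ is clipped at a large multiple of $\sqrt{\log j}$ standard deviations. In \S\ref{sec:Small} we show that every Lipschitz function suffers a loss of this kind.

\section{The group of \texorpdfstring{$K$}{K}-valued step functions on \texorpdfstring{$[0,1)$}{[0,1)}}\label{sec:Group}

Fix $K$ and a gauge $w$, and put
\[
a_j:=2^{j/2}w_j .
\]
For $\theta\in\mathbb T$, write $\langle\theta\rangle$ for the distance from $\theta$ to $0$ and $e(\theta)$ for $e^{2\pi i\theta}$. Since $K$ is nontrivial, $e(\theta)$ has mean $0$ with respect to Haar measure on $K$.

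\subsection{The norm}
Let $\Omega_j$ be the partition of $[0,1)$ into half-open dyadic intervals of length $2^{-j}$. Let $G_j\cong K^{\Omega_j}$ be the group of functions $[0,1)\to K$ which are constant on each member of $\Omega_j$, and let $m_j$ be its Haar probability measure. Put $\Gamma:=\bigcup_jG_j$, and write $\mathbf 1_\tau$ for the indicator function of $\tau$.

\begin{definition}\label{def:Norm}
Let $\tau\in\Omega_j$. There are two kinds of \emph{moves} on $\tau$.
\begin{enumerate}
\item[$\bullet$] An \emph{alteration} is any $g\in\Gamma$ vanishing outside $\tau$. Its cost is $w_j$.
\item[$\bullet$] A \emph{rotation} is a function $\theta\mathbf 1_\tau$ with $\theta\in K$. Its cost is $w_j\langle\theta\rangle$.
\end{enumerate}
For $g\in\Gamma$, let $\|g\|$ be the infimum of the total cost over all ways of writing $g$ as a finite sum of moves.
\end{definition}

Clearly $\|-g\|=\|g\|\leq w_0$ and $\|g+g'\|\leq\|g\|+\|g'\|$. With $\kappa:=\inf_j2^jw_j$, every move $g$ costs at least $\kappa\int_0^1\langle g(t)\rangle\,dt$, so $\|g\|>0$ for $g\neq0$. Let $G=G(K,w)$ be the completion of $\Gamma$ in the metric $\|g-g'\|$. Using rotations, we see that each inclusion $G_j\to G$ is continuous. The $G_j$ are therefore compact subgroups with dense union, and $G$ is Polish.

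For a finite union $E$ of dyadic intervals, let $\varphi_w(E)$ be the infimum of $\sum_iw_{j_i}$ over finite covers of $E$ by intervals $\tau_i\in\Omega_{j_i}$. This is a submeasure: it is monotone, subadditive, and vanishes on $\varnothing$. It is \emph{diffuse}, meaning that $[0,1)$ is a finite union of sets of arbitrarily small submeasure. For a finite abelian group $H$, the completion of the $H$-valued step functions in the metric $\varphi_w(\{g\neq g'\})$ is denoted $L_0(\varphi_w,H)$.

\begin{observation}\label{obs:L0}
Every $g\in\Gamma$ satisfies $\|g\|\leq\varphi_w(\{g\neq0\})$, since any dyadic cover contains a disjoint one. If $K$ has order $m$, then a nonzero move on $\tau\in\Omega_j$ costs at least $w_j/m$, so $\|g\|\geq\varphi_w(\{g\neq0\})/m$. Hence $G(K,w)=L_0(\varphi_w,K)$ for finite $K$.
\end{observation}

\subsection{Flows of Lipschitz functions}
For $R>0$, let $\mathcal L_R$ be the set of functions $F:G\to\mathbb C$ such that $|F|\leq R$ and $|F(x)-F(y)|\leq R\|x-y\|$ for all $x,y$. With the topology of pointwise convergence it is compact, and it is metrizable because $G$ is separable. Define $(g\cdot F)(x):=F(x+g)$. The inequality
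\[
|(g\cdot F)(x)-(g'\cdot F')(x)|\leq |F(x+g)-F'(x+g)|+R\|g-g'\|
\]
shows that $\mathcal L_R$ is a flow. Its fixed points are the constant functions.

\begin{observation}\label{obs:Dense}
In any flow, the stabilizer of a point, of a closed set, or of a probability measure is a closed subgroup of $G$. Invariance under a dense subgroup therefore implies invariance under $G$.
\end{observation}

\subsection{Fixed points and generators}
We need the following special case of the main theorem of Farah and Solecki. Its proof belongs to the family of topological arguments which began with Lov\'asz's theorem on Kneser graphs \cite{Lovasz}, and it takes the place which that theorem has in \cite{Kriz} and \cite{Gr16}.

\begin{theorem}[\cite{FS}]\label{thm:FS}
If $\varphi$ is a diffuse submeasure on an algebra of sets and $H$ is a finite abelian group, then $L_0(\varphi,H)$ is extremely amenable.
\end{theorem}

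\begin{lemma}\label{lem:EA}
The group $G(K,w)$ is extremely amenable.
\end{lemma}

\begin{proof}
For finite $K$, combine Observation \ref{obs:L0} with Theorem \ref{thm:FS}. Suppose $K=\mathbb T$, and let $H_m\leq\mathbb T$ be the subgroup of order $m!$. By Observation \ref{obs:L0}, the inclusion of the $H_m$-valued step functions extends to a continuous homomorphism $L_0(\varphi_w,H_m)\to G$. So in any flow of $G$, the set $Z_m$ of points fixed by all $H_m$-valued step functions is nonempty. The sets $Z_m$ are compact and decreasing, so they have a common point. That point is fixed by the torsion elements of every $G_j$, which are dense in $G$.
\end{proof}

\begin{lemma}\label{lem:Generator}
If $K=\mathbb T$, there is an $\alpha\in G$ such that $\{n\alpha:n\geq1\}$ is dense in $G$.
\end{lemma}

\begin{proof}
For a nonempty open set $V\subseteq G$, let $O_V$ be the open set of those $\alpha$ having a positive multiple in $V$. Let $W$ be another nonempty open set, and choose $j$ so that the torus $G_j$ meets both $V$ and $W$. By Kronecker's theorem, some element of $W\cap G_j$ has positive multiples dense in $G_j$, and this element lies in $O_V$. Thus $O_V$ is dense. Apply Baire's theorem as $V$ ranges over a countable base.
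\end{proof}

\section{Proof of Theorems \ref{thm:Main} and \ref{thm:Free}}\label{sec:Large}

\subsection{Clipped sums}\label{sec:Clip}
In \S\S\ref{sec:Clip} and \ref{sec:Measure} we assume that
\begin{equation}\label{eqn:Summable}
\sum_{j=0}^\infty\exp(-C_0a_j^2)<\infty\quad\text{for some }C_0>0.
\end{equation}
This follows from the hypothesis of Theorem \ref{thm:Threshold}(i). By dominated convergence we may fix $C>0$ with
\begin{equation}\label{eqn:C}
16\sum_{j=0}^\infty\exp(-C^2a_j^2/4)\leq\frac12 .
\end{equation}
Put $r_j:=Cw_j$. Inequality (\ref{eqn:C}) forces $Ca_j\geq1$, so
\begin{equation}\label{eqn:Radius}
r_j\geq2^{-j/2}\quad\text{for all }j.
\end{equation}

Let $\clip_j:\mathbb C\to\mathbb C$ be the nearest point projection onto the disk $\{|z|\leq r_j\}$. It is $1$-Lipschitz and commutes with multiplication by $e(\theta)$.

\begin{definition}\label{def:Phi}
Fix $\ell\geq0$ and $x\in\Gamma$. For $j=\ell,\ell-1,\dots,0$ and $\tau\in\Omega_j$, define numbers $u_\tau(x)$ and $z_\tau(x)$ by
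\begin{align*}
u_\tau(x)&:=2^{\ell/2}\int_\tau e(x(t))\,dt&&\text{if }j=\ell,\\
u_\tau(x)&:=z_{\tau'}(x)+z_{\tau''}(x)&&\text{if }j<\ell\text{ and }\tau',\tau''\text{ are the halves of }\tau,\\
z_\tau(x)&:=\clip_j(u_\tau(x)).
\end{align*}
Let $\Phi_\ell(x):=z_{[0,1)}(x)$.
\end{definition}

Both $u_\tau(x)$ and $z_\tau(x)$ depend only on the restriction of $x$ to $\tau$. By downward induction on $j$,
\begin{equation}\label{eqn:Equivariant}
u_\tau(x+\theta\mathbf 1_\tau)=e(\theta)u_\tau(x),\quad z_\tau(x+\theta\mathbf 1_\tau)=e(\theta)z_\tau(x)\qquad(\theta\in K).
\end{equation}

\begin{lemma}\label{lem:Lipschitz}
For all $\ell$ and all $x,g\in\Gamma$, we have
\[
|\Phi_\ell(x+g)-\Phi_\ell(x)|\leq2\pi C\|g\|.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, it is enough to bound the left side by $2\pi C$ times the cost of $g$ when $g$ is a move on some $\tau\in\Omega_j$. Let $\delta:=2$ for an alteration and $\delta:=2\pi\langle\theta\rangle$ for the rotation $\theta\mathbf 1_\tau$. Then $\delta r_j$ is at most $2\pi C$ times the cost.

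Suppose $j\leq\ell$, and put $\sigma:=\tau$. Both $z_\sigma(x)$ and $z_\sigma(x+g)$ lie in the disk of radius $r_j$, and for a rotation they are related by (\ref{eqn:Equivariant}). In either case
\begin{equation}\label{eqn:Local}
|z_\sigma(x+g)-z_\sigma(x)|\leq\delta r_j .
\end{equation}
Suppose instead that $j>\ell$, and let $\sigma$ be the member of $\Omega_\ell$ containing $\tau$. The integrand defining $u_\sigma$ changes only on $\tau$, and there by at most $\delta$. So $u_\sigma$ changes by at most $2^{\ell/2}2^{-j}\delta\leq2^{-j/2}\delta$, and (\ref{eqn:Local}) follows from (\ref{eqn:Radius}).

Now pass from $\sigma$ to its parent. The other half of the parent has the same output for $x$ and for $x+g$, and clipping is $1$-Lipschitz, so (\ref{eqn:Local}) holds for the parent as well. Repeat until $[0,1)$ is reached.
\end{proof}

\begin{lemma}\label{lem:Variance}
For all $\ell$, we have $\int|\Phi_\ell|^2\,dm_\ell\geq\frac12$.
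\end{lemma}

\begin{proof}
Choose $x\in G_\ell$ according to $m_\ell$. Disjoint intervals have independent outputs. By (\ref{eqn:Equivariant}), the laws of $u_\tau$ and $z_\tau$ are invariant under multiplication by $e(\theta)$ for $\theta\in K$. In particular these variables have mean $0$.

We claim that for $j\leq\ell$, $\tau\in\Omega_j$, and $\lambda\in\mathbb C$,
\begin{equation}\label{eqn:MGF}
\E\exp(\operatorname{Re}\lambda z_\tau)\leq\E\exp(\operatorname{Re}\lambda u_\tau)\leq\exp(2^{-j}|\lambda|^2/2).
\end{equation}
For each $v\in\mathbb C$, the function
\[
s\mapsto\int_K\exp\bigl(s\operatorname{Re}(\lambda e(\theta)v)\bigr)\,d\theta
\]
is convex and has derivative $0$ at $s=0$, so it is nondecreasing for $s\geq0$. Clipping multiplies $u_\tau$ by a number in $[0,1]$ which depends only on $|u_\tau|$. Together with the invariance of the law of $u_\tau$, this gives the first inequality in (\ref{eqn:MGF}). For $j=\ell$ the second inequality is Hoeffding's lemma, since $|u_\tau|=2^{-\ell/2}$. For $j<\ell$ it follows from (\ref{eqn:MGF}) for the two halves of $\tau$, which are independent. This proves the claim.

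By (\ref{eqn:MGF}) and Markov's inequality, each of $\pm\operatorname{Re}u_\tau$ and $\pm\operatorname{Im}u_\tau$ exceeds $t>0$ with probability at most $\exp(-2^jt^2/2)$. Hence $\Prob(|u_\tau|^2>s)\leq4\exp(-2^js/4)$. Since $|z_\tau|^2=\min(|u_\tau|^2,r_j^2)$,
\begin{equation}\label{eqn:Loss}
\E|u_\tau|^2-\E|z_\tau|^2=\int_{r_j^2}^\infty\Prob(|u_\tau|^2>s)\,ds\leq16\cdot2^{-j}\exp(-C^2a_j^2/4).
\end{equation}

Let $M_j:=\sum_{\tau\in\Omega_j}\E|z_\tau|^2$ for $j\leq\ell$, and let $M_{\ell+1}:=1$. Then $\sum_{\tau\in\Omega_j}\E|u_\tau|^2=M_{j+1}$. For $j=\ell$ this is immediate, and for $j<\ell$ it holds because the two summands of $u_\tau$ are independent with mean $0$. Summing (\ref{eqn:Loss}) over $\tau$ gives $M_j\geq M_{j+1}-16\exp(-C^2a_j^2/4)$. By (\ref{eqn:C}), $M_0\geq\frac12$.
\end{proof}

\subsection{The invariant measure}\label{sec:Measure}

\begin{lemma}\label{lem:Measure}
If (\ref{eqn:Summable}) holds, then $G(K,w)$ is not whirly amenable.
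\end{lemma}

\begin{proof}
Let $R:=\max(2\pi C,r_0)$. By Lemma \ref{lem:Lipschitz}, each $\Phi_\ell$ extends by continuity to an element of $\mathcal L_R$. Let $X_0$ be the set of $F\in\mathcal L_R$ satisfying
\[
F(x+\theta\mathbf 1_{[0,1)})=e(\theta)F(x)\quad\text{for all }x\in G,\ \theta\in K.
\]
This set is closed and $G$-invariant, and it contains every $\Phi_\ell$ by (\ref{eqn:Equivariant}). Since $K$ is nontrivial, its only fixed point is the zero function.

Let $\mu_\ell$ be the image of $m_\ell$ under the continuous map $x\mapsto x\cdot\Phi_\ell$, and let $\mu$ be a weak$^*$ limit point of the sequence $(\mu_\ell)$. The measure $\mu_\ell$ is invariant under $G_j$ for all $j\leq\ell$. So $\mu$ is invariant under $\Gamma$, and hence under $G$. By Lemma \ref{lem:Variance},
\[
\int_{X_0}|F(0)|^2\,d\mu(F)\geq\tfrac12 ,
\]
so $\mu$ is not supported on the fixed point.
\end{proof}

This proves Theorem \ref{thm:Threshold}(i).

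\subsection{From flows to systems}
For the rest of this section $K=\mathbb T$, the gauge $w$ is arbitrary, and $\alpha$ is given by Lemma \ref{lem:Generator}. We regard each flow as a system by letting $T$ be the action of $\alpha$. Put $R:=\max(1,w_0)$.

Recall that $P\subseteq\mathbb Z$ is \emph{syndetic} if finitely many of its translates cover $\mathbb Z$. Part (i) of the next lemma is a well known consequence of extreme amenability; see \cite{Glasner,PestovBook}.

\begin{lemma}\label{lem:Differences}
Let $P\subseteq\mathbb Z$. The set $(P-P)\alpha$ is dense in $G$ in each of the following cases.
\begin{enumerate}
\item[(i)] $P$ is syndetic.
\item[(ii)] $G$ is whirly amenable and $\limsup_{n\to\infty}|P\cap[1,n]|/n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $f\in\mathcal L_R$ by $f(x):=\inf_{p\in P}\|x-p\alpha\|$, and let $Z$ be the closure of $G\cdot f$. It suffices to show that $Z$ contains the zero function. Indeed, for every $g\in G$ and $\varepsilon>0$ there is then an $x$ with $f(x)<\varepsilon$ and $f(x+g)<\varepsilon$, so some $p,q\in P$ satisfy $\|(p-q)\alpha-g\|<2\varepsilon$.

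(i) Choose a finite set $I$ with $P+I=\mathbb Z$. Since $\mathbb Z\alpha$ is dense, we have $\prod_{i\in I}f(x-i\alpha)=0$ for every $x\in G$. Every member of $Z$ satisfies the same identity. By Lemma \ref{lem:EA}, $Z$ contains a constant function, and the constant must be $0$.

(ii) Take a weak$^*$ limit $\nu$ of the measures $\frac1n\sum_{k=1}^n\delta_{T^kf}$ along a subsequence on which $|P\cap[1,n]|/n$ has a positive limit. Then $\nu$ is $T$-invariant, hence $G$-invariant. It gives positive mass to the closed set $\{F\in Z:F(0)=0\}$, so some $F\in\supp\nu$ has $F(0)=0$. By whirly amenability, this $F$ is constant.
\end{proof}

\begin{lemma}\label{lem:Ergodic}
If $G$ is not whirly amenable, there is a flow $X$ with more than one point and a $G$-invariant probability measure $\nu$ of full support which is ergodic for $T$. In particular, $(X,T)$ is an $E$-system.
\end{lemma}

\begin{proof}
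Some flow has an invariant measure which gives positive mass to the open set of points not fixed by $G$. One of the ergodic components $\nu$ of this measure under $T$ does the same. By Observation \ref{obs:Dense}, $\nu$ is $G$-invariant. Its support $X$ is a flow containing a point which is not fixed. By the ergodic theorem, $\nu$-almost every point has a dense forward orbit in $X$ and visits each nonempty open set infinitely often, so $(X,T)$ is transitive.
\end{proof}

\begin{definition}\label{def:Y}
Let $f_0\in\mathcal L_R$ be the function $f_0(x):=\|x\|$, and let $Y_w$ be the closure of $G\cdot f_0$ in $\mathcal L_R$.
\end{definition}

\begin{lemma}\label{lem:Dictionary}
The system $(Y_w,T)$ is scattering. It is strongly scattering if and only if $G$ is whirly amenable.
\end{lemma}

\begin{proof}
Let $(Z,S)$ be a system. Assume either that it is minimal, or that it is an $E$-system and $G$ is whirly amenable. We show that $Y_w\times Z$ is transitive.

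Let $U,V\subseteq Y_w$ and $U',V'\subseteq Z$ be nonempty open sets. Choose $g_0\in G$ with $g_0\cdot f_0\in U$. The set $O:=\{g\in G:(g+g_0)\cdot f_0\in V\}$ is open and nonempty, and $n\in N(U,V)$ whenever $n\alpha\in O$.

Choose $k\in N(U',V')$ and put $W:=U'\cap S^{-k}V'$. For $z\in Z$, the set $P:=\{n:S^nz\in W\}$ satisfies $k+P-P\subseteq N(U',V')$. If $Z$ is minimal, then $P$ is syndetic for every $z$. If $Z$ is an $E$-system, then $W$ has positive measure, and the ergodic theorem provides a $z$ for which $P$ has positive density. In both cases Lemma \ref{lem:Differences} shows that $(k+P-P)\alpha$ is dense in $G$. The group $G$ has no isolated points, since it contains the circle $G_0$. Hence infinitely many $n\in k+P-P$ satisfy $n\alpha\in O$.

We have shown that $N(W_1,W_2)$ is infinite for all nonempty open sets $W_1,W_2\subseteq Y_w\times Z$. To find a positive element, take $n\in N(W_1,W_2)$ and put $W_3:=W_1\cap(T\times S)^{-n}W_2$. The set $N(W_3,W_3)$ is infinite and symmetric, so it contains some $n'>|n|$. Then $n+n'$ is a positive element of $N(W_1,W_2)$. This proves that $Y_w$ is scattering, and that it is strongly scattering when $G$ is whirly amenable.

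Now suppose $G$ is not whirly amenable, and let $X$ be the $E$-system of Lemma \ref{lem:Ergodic}. Since $X$ has two distinct points and the action is jointly continuous, there are nonempty open sets $U_1,U_2\subseteq X$ and $\delta>0$ such that
\begin{equation}\label{eqn:Separate}
(g\cdot U_1)\cap U_2=\varnothing\quad\text{whenever }\|g\|<\delta .
\end{equation}
Every $F\in Y_w$ is real valued and satisfies $\|g\|\leq F(0)+F(g)$ for all $g\in G$. For translates of $f_0$ this is the triangle inequality, and it passes to pointwise limits. Let $U:=\{F\in Y_w:F(0)<\delta/2\}$, an open set containing $f_0$. If $F\in U$ and $T^nF\in U$, then
\[
\|n\alpha\|\leq F(0)+F(n\alpha)<\delta .
\]
By (\ref{eqn:Separate}), $N(U,U)\cap N(U_1,U_2)=\varnothing$. So $Y_w\times X$ is not transitive, and $Y_w$ is not strongly scattering.
\end{proof}

\subsection{Proofs}
Let $w_j:=2^{-j/3}$. Then $a_j^2=2^{j/3}$, so (\ref{eqn:Summable}) holds, and $G=G(\mathbb T,w)$ is not whirly amenable by Lemma \ref{lem:Measure}. By Lemma \ref{lem:Dictionary}, $(Y_w,T)$ is scattering and not strongly scattering. This proves Theorem \ref{thm:Main}.

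For Theorem \ref{thm:Free}, take $X$ and $\nu$ from Lemma \ref{lem:Ergodic}, and let $H$ be the closed subgroup of elements of $G$ acting trivially on $X$. Since $X$ is transitive and has more than one point, $H\neq G$. The quotient $G/H$ is Polish, and $X$ is a flow of $G/H$. The quotient is monothetic and extremely amenable, as both properties pass to continuous homomorphic images. Almost every $y\in X$ has a dense orbit. Since $G$ is abelian, an element fixing such a $y$ fixes its whole orbit, and therefore belongs to $H$. So $y$ has trivial stabilizer in $G/H$. \qed

\section{Proof of Theorem \ref{thm:Threshold}(ii)}\label{sec:Small}

We return to a general $K$. A Lipschitz function on $G_\ell$ varies by at most $w_j$ as its argument varies inside an interval of $\Omega_j$. It therefore cannot be too close to a sum of small independent contributions from the subintervals, because such a sum has Gaussian tails. We measure this failure of additivity and sum it over many scales.

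\subsection{Bounded functions are not additive}
Let $F$ be a bounded real function of independent random variables $X_1,\dots,X_n$. Write $\Var_iF$ for its variance in $X_i$ with the other variables held fixed, and let
\[
D(F):=\sum_{i=1}^n\E\Var_iF .
\]
Let $\psi_i:=\E[F\mid X_i]-\E F$ and $L:=\sum_i\psi_i$. In the orthogonal Hoeffding decomposition $F=\sum_{I\subseteq\{1,\dots,n\}}F_I$ (see \cite{EfronStein}), we have $D(F)=\sum_I|I|\,\E F_I^2$, and $L$ is the sum of the terms with $|I|=1$. Consequently
\begin{equation}\label{eqn:ES}
D(F)-\Var F\geq\E(F-\E F-L)^2=\Var F-\Var L\geq0 .
\end{equation}

Put $B:=10^4$.

\begin{lemma}\label{lem:Nonadditive}
Let $0<\beta\leq1$. Suppose that $\sup F-\inf F\leq1$, that $\Var F\geq\beta$, and that changing any one variable changes $F$ by at most $\beta/100$. Then $D(F)\geq\Var F+e^{-B/\beta}$.
\end{lemma}

\begin{proof}
If $\Var L<\beta/2$, then (\ref{eqn:ES}) gives $D(F)-\Var F\geq\beta/2\geq e^{-B/\beta}$. So assume $\Var L\geq\beta/2$. Let $q:=\lceil48^2/\beta\rceil$, so that $q\leq2305/\beta$. For each $i$ we have $|\psi_i|\leq\beta/100$, and hence $\psi_i^2\leq\beta/(4q)$.

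Grouping the $\psi_i$ greedily, we can write $L=Y_0+Y_1+\dots+Y_q$, where the $Y_k$ are sums over disjoint sets of indices and
\[
\frac{\beta}{4q}\leq\Var Y_k\leq\frac{\beta}{2q}\qquad(1\leq k\leq q).
\]
Fix $k\geq1$ and let $s^2:=\Var Y_k$. Expanding the fourth power and using $\psi_i^2\leq s^2$ gives $\E Y_k^4\leq4s^4$. By H\"older's inequality, $\E|Y_k|\geq s/2$. Since $\E Y_k=0$, the Cauchy--Schwarz inequality yields
\[
\frac s4\leq\E\max(Y_k,0)\leq\frac s8+s\,\Prob(Y_k\geq s/8)^{1/2}.
\]
Thus $Y_k\geq s/8\geq\frac1{16}\sqrt{\beta/q}$ with probability at least $1/64$. Also $\Var Y_0\leq\Var F\leq\frac14$, so $Y_0\geq-1$ with probability at least $\frac34$.

By independence, with probability at least $\frac34\cdot64^{-q}$ we have
\[
L\geq\tfrac1{16}\sqrt{q\beta}-1\geq2 .
\]
On this event $|F-\E F-L|\geq1$. Since $\frac34\cdot64^{-q}\geq e^{-B/\beta}$, the lemma follows from (\ref{eqn:ES}).
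\end{proof}

\subsection{Concentration}
Let $v_\ell$ be the supremum of the variance of $f$ with respect to $m_\ell$, taken over all $1$-Lipschitz functions $f:G\to\mathbb R$.

\begin{lemma}\label{lem:Concentration}
If $a_j^2=o(\log j)$, then $v_\ell\to0$.
\end{lemma}

\begin{proof}
Fix $v>0$. For a positive integer $m$, put
\[
J:=m^2,\qquad b^2:=\frac{v\log J}{8B},\qquad\beta:=\frac v{2b^2}=\frac{4B}{\log J},
\]
with $b>0$. Choose $m$ so large that $\beta\leq1$, that $2^{-m/2}\leq\beta/100$, and that $a_j\leq b$ for $J\leq j\leq2J$. Let $\ell\geq2J$, and suppose that a $1$-Lipschitz function $f$ has variance at least $v$ with respect to $m_\ell$. We will derive a contradiction.

For $j\leq\ell$, regard $f(x)$ as a function of the $2^j$ independent restrictions of $x\in G_\ell$ to the intervals of $\Omega_j$. Let $D_j$ be the corresponding value of $D(f)$. Changing one of these restrictions is an alteration of cost $w_j$. Together with (\ref{eqn:ES}), this gives
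\begin{equation}\label{eqn:Dbounds}
v\leq D_j\leq2^jw_j^2=a_j^2 .
\end{equation}

Let $J\leq j\leq2J-m$. Choose $\tau\in\Omega_j$ uniformly at random, and choose the restriction of $x$ to the complement of $\tau$ according to Haar measure. With these fixed, regard $F:=2^{j/2}f/b$ as a function of the restrictions of $x$ to the $2^m$ intervals of $\Omega_{j+m}$ inside $\tau$. Its oscillation is at most $a_j/b\leq1$, and changing one variable changes it by at most $2^{-m/2}a_{j+m}/b\leq\beta/100$.

Averaged over our random choices, $\Var F$ equals $D_j/b^2$ and $D(F)$ equals $D_{j+m}/b^2$. By (\ref{eqn:Dbounds}) the average of $\Var F$ is at least $2\beta$. Since $\Var F\leq1$, we have $\Var F\geq\beta$ with probability at least $\beta$. Apply Lemma \ref{lem:Nonadditive} on this event and (\ref{eqn:ES}) on its complement. The result is
\[
D_{j+m}-D_j\geq b^2\beta e^{-B/\beta}=\frac v2J^{-1/4}.
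\]
Summing over $j=J,J+m,\dots,2J-m$ gives $D_{2J}\geq\frac v2J^{1/4}$. On the other hand, (\ref{eqn:Dbounds}) gives $D_{2J}\leq b^2=v\log J/(8B)$. These are incompatible, since $\log J\leq4J^{1/4}$. Hence $v_\ell\leq v$ for all $\ell\geq2J$.
\end{proof}

\subsection{Proofs}
We deduce Theorem \ref{thm:Threshold}(ii) from Lemma \ref{lem:Concentration} by the averaging argument of \cite{GTW}. Let $X$ be a flow with an invariant probability measure $\mu$, and let $F:X\to\mathbb R$ be continuous. For $\Lambda>0$ define
\[
F_\Lambda(y):=\inf_{g\in G}\bigl(F(g\cdot y)+\Lambda\|g\|\bigr).
\]
This function is bounded and upper semicontinuous, and $x\mapsto F_\Lambda(x\cdot y)$ is $\Lambda$-Lipschitz on $G$ for every $y$. By compactness of $X$, we have $\sup_y|F(g\cdot y)-F(y)|\to0$ as $\|g\|\to0$. Hence $F_\Lambda\to F$ uniformly as $\Lambda\to\infty$.

Let $g\in\Gamma$, and let $\ell$ be so large that $g\in G_\ell$. The invariance of $\mu$ and of $m_\ell$ gives
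\begin{multline*}
\int|F_\Lambda(g\cdot y)-F_\Lambda(y)|^2\,d\mu(y)\\
=\iint|F_\Lambda((x+g)\cdot y)-F_\Lambda(x\cdot y)|^2\,dm_\ell(x)\,d\mu(y)\leq4\Lambda^2v_\ell .
\end{multline*}
Letting $\ell\to\infty$ and then $\Lambda\to\infty$, we get $F(g\cdot y)=F(y)$ for almost every $y$, and so for every $y\in\supp\mu$. Since $F$ was arbitrary, each point of $\supp\mu$ is fixed by $\Gamma$, hence by $G$. This completes the proof of Theorem \ref{thm:Threshold}.

For Corollary \ref{cor:Content}, take $w_j=2^{-\gamma j}$, so that $2^jw_j^2=2^{(1-2\gamma)j}$. Part (i) of Theorem \ref{thm:Threshold} applies when $\gamma<\frac12$, and part (ii) applies when $\gamma\geq\frac12$. Observation \ref{obs:L0} identifies the group. \qed

\subsection{Questions}
Theorem \ref{thm:Threshold} decides every gauge for which $2^jw_j^2/\log j$ has a limit in $[0,\infty]$. It does not decide all oscillating gauges.

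\begin{question}
Is condition (\ref{eqn:Summable}) necessary for $G(K,w)$ to fail to be whirly amenable?
\end{question}

Both halves of our proof use the tree structure of the dyadic intervals.

\begin{question}
For which diffuse submeasures $\varphi$ is $L_0(\varphi,\mathbb Z/2\mathbb Z)$ whirly amenable?
\end{question}

\begin{remark}
Both kinds of moves in Definition \ref{def:Norm} are needed. Alterations let us apply Theorem \ref{thm:FS}. Rotations put the tori $G_j$ continuously inside $G$, which is what Lemma \ref{lem:Generator} requires. We do not use the customary topology of $L_0(\varphi_w,\mathbb T)$, in which every uniformly small function is close to $0$. Such a function can rotate each value slightly toward a common direction, and this changes the unclipped sum by a multiple of $2^{\ell/2}$. The proof of Lemma \ref{lem:Lipschitz} depends on small rotations being cheap only when they are constant on an interval.
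\end{remark}

\end{document}
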